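# Online Inventory Problems without Simultaneous Demand: Sharp Regret Bounds for Every Demand Sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing guarantees for online inventory optimization under general convex constraints require all products to be demanded in the same period with probability bounded below. We give a tuning-free algorithm whose regret is at most $21GD\Psi_T$ on every realization, where $\Psi_T$ is an explicit index of the demand sequence. On downward closed feasible sets with nonempty interior, this is optimal for every demand sequence, up to a factor depending only on the set. If each of $n$ products separately has demand at least $\rho$ with conditional probability at least $\mu\le 1/2$, the minimax regret over downward closed sets is of order $GD\min\{T,\sqrt{T\log(2n)/\mu}+D/(\mu\rho)\}$. For arbitrary convex sets, we find the exact condition under which such a hypothesis allows learning.

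## 1 Introduction

A manager can raise a stock level at once, but must wait for customers in order to lower it. Hihat, Gaïffas, Garrigos and Bussy [1] added this asymmetry to online convex optimization and called the resulting model Online Inventory Optimization (OIO). They assume that in each period, with conditional probability at least $\mu$, *all* products have demand at least $\rho$. Their algorithm MaxCOSD then has regret $O(GD(1+D/\rho)\sqrt T/\mu)$, where $D$ bounds the diameter of the feasible set and $G$ bounds the subgradients. Under the same hypothesis, Pineci and Xu [2] recently obtained $\widetilde O(\sqrt{T/\mu})$ and a lower bound $\Omega(\sqrt{T/\mu})$.

Simultaneous demand is a severe requirement. If $n$ products sell independently, each every other day on average, then $\mu=2^{-n}$. If one item is sold per period, the requirement fails. The conclusion of [1] asks for a hypothesis that concerns each product separately and needs no independence.

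We answer this question through a bound that makes no assumption on the demand. It is stated in terms of a *drought index* $\Psi_T$, which measures the stretches of time during which sales are slow.

**Theorem 1** (Informal version of Theorems 7 to 12).

1. *One tuning-free algorithm satisfies $R_T\le 21GD\Psi_T$ on every realization. On downward closed sets, the index counts the demand of each product separately.*
2. *On such a set with nonempty interior, the minimax regret of every individual demand sequence is of order $\Psi_T$, even if the sequence is announced in advance.*
3. *Under productwise non-degeneracy with $\mu\le 1/2$, the minimax regret over downward closed sets is $\Theta\big(GD\min\{T,\sqrt{T\log(2n)/\mu}+D/(\mu\rho)\}\big)$, with absolute constants. Under the hypothesis of [1], the same holds over all convex sets, without the logarithm.*
4. *For an arbitrary convex set, productwise non-degeneracy yields $O(\sqrt T)$ regret if a cone condition holds. Otherwise it does not prevent linear regret.*

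Section 2 sets up the model and Section 3 reviews earlier results. Section 4 presents the algorithm, Section 5 the lower bounds, and Section 6 the case of general sets. The proofs are in the appendices.

## 2 The model and a measure of slow demand

### 2.1 Protocol and main assumptions

We use the model of [1]. Norms are Euclidean. The order $\preceq$, the minimum $\wedge$, the maximum $\vee$ and the positive part $[\cdot]^+$ act coordinatewise.

There are $n$ products and a feasible set $\mathcal Y\subset\mathbb R^n_+$. The initial state is $x_1=0$. In period $t$, the manager sees $x_t$ and picks a level $y_t\in\mathcal Y$ with $y_t\succeq x_t$. The manager then pays $\ell_t(y_t)$ and sees some $g_t\in\partial\ell_t(y_t)$. A demand $d_t\in\mathbb R_+^n$, which need not be observed, leads to a new state satisfying
$$x_{t+1}\preceq[y_t-d_t]^+. \tag{1}$$
Equality in (1) is the *lost sales* dynamic. The inequality also covers backlogging and perishability. The regret is
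$$R_T=\sum_{t=1}^T\ell_t(y_t)-\min_{y\in\mathcal Y}\sum_{t=1}^T\ell_t(y).$$

**Assumption 2** (In force throughout). The set $\mathcal Y$ is closed and convex, with $0<\operatorname{diam}\mathcal Y\le D$. The losses are convex, and their subgradients on $\mathcal Y$ have norm at most $G$.

In particular, $R_T\le GDT$ for every algorithm.

**Definition 3** (Downward closed sets). The set $\mathcal Y$ is *downward closed* if $y,z\in\mathcal Y$ and $y\wedge z\preceq v\preceq y$ imply $v\in\mathcal Y$.

Examples are boxes, the sets $\{y\succeq0:Ay\preceq b\}$ with $A$ nonnegative, and more generally sets defined by minimum stock levels and any number of nondecreasing convex resource constraints.

### 2.2 The drought index

Let $\mathcal S$ be a nonempty family of nonempty subsets of $[n]$. For an interval $I$ of periods, put
$$d^{\mathcal S}(I)=\min_{S\in\mathcal S}\ \sum_{t\in I}\ \min_{i\in S}d_{t,i}.$$
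Two families matter most. The family $\mathcal S_{\rm all}=\{[n]\}$ counts only simultaneous demand. The family $\mathcal S_{\rm one}=\{\{1\},\dots,\{n\}\}$ gives the total demand of the product that sells least during $I$. We use the superscripts "all" and "one" for these two cases.

**Definition 4** (Drought index). An interval $\{j2^r+1,\dots,(j+1)2^r\}$, with integers $j,r\ge0$, is *dyadic*. A dyadic interval $I\subset[T]$ is *$s$-slow* if $d^{\mathcal S}(I)<D|I|/s$. Set
$$Q(s)=\sum_{I\ s\text{-slow}}|I|^2,\qquad \Psi_T^{\mathcal S}=\min\{s\ge\sqrt T:\ Q(s)\le s^2\}.$$

Thus $I$ is $s$-slow if, at the pace seen during $I$, selling $D$ units would take more than $s$ periods. The function $Q$ is nonincreasing, right-continuous and at most $2T^2$. So the minimum exists and lies in $[\sqrt T,\sqrt2\,T]$.

**Remark 5** (Two examples). A constant demand $\rho$ has an index of order $\min\{T,\sqrt T+D/\rho\}$. If each product has total demand at least $D$ in any $L\le T$ consecutive periods, then $\Psi^{\rm one}_T\le2\sqrt{LT}$. Indeed, for $s\ge2L$ every $s$-slow interval is shorter than $L$, so $Q(s)\le2LT$.

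## 3 Known results for stateful inventory problems

### 3.1 Independent and identically distributed demands

Huh and Rusmevichientong [4] obtained $O(\sqrt T)$ rates for one product by keeping a target level and ordering as close to it as the stock permits. Shi, Chen and Duenyas [5] treated several products under one linear constraint. Zhang, Chao and Shi [6] updated the level once per cycle in a perishable system. Lyu, Xie, Yuan and Zhou [7] handled several linear constraints with minibatches, freezing the target while the stock is brought to it.

### 3.2 General demands

MaxCOSD [1] accumulates subgradients over a cycle and moves when its candidate level becomes feasible. Its guarantee requires a step parameter at most $\rho/D$.

Ichikawa, Takemura and Matsuoka [3] allow non-simultaneous demand under a single linear capacity constraint. With $L_{\max}$ a productwise sell-out period, their static regret is $\widetilde O(n^{1/4}\sqrt{L_{\max}T})$, in the form reported in [2].

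Pineci and Xu [2] project a hidden target onto the currently feasible levels. They show that the gap to the target is a queue served by $\min_i d_{t,i}$, which gives $\widetilde O(\sqrt{T/\mu})$ on all convex sets. They also explain why productwise analyses of this projection break down: on a curved set, a small excess of one product can force a much larger cut in another. Both [2] and [3] study dynamic regret as well, which we do not.

We borrow cycles from [6, 1], the frozen target from [7], and adaptive steps from [9, 1]. The first half of Lemma 17 adapts the short-move argument of [1, 2].

## 4 SteerCOSD: a tuning-free algorithm

The algorithm, Steered Cyclic Online Subgradient Descent, keeps a target $z_k$ fixed during a cycle $\mathcal T_k$. It stays near $z_k$, sheds excess stock, and closes the cycle when it plays $z_k$. The next target is
$$z_{k+1}=\operatorname{Proj}_{\mathcal Y}\Big(z_k-\frac{D}{2\sqrt{V_k}}\sum_{t\in\mathcal T_k}g_t\Big),\qquad b_k=\sum_{t\in\mathcal T_k}\|g_t\|,\qquad V_k=\sum_{j\le k}b_j^2, \tag{2}$$
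with $z_{k+1}=z_k$ if $V_k=0$. We write $r_1=0$ and $r_k=\|z_k-z_{k-1}\|$ for $k\ge2$.

> **Algorithm 1: SteerCOSD**
>
> Pick $z_1\in\mathcal Y$ and set $k=1$. For $t=1,2,\dots$:
>
> 1. If $x_t\preceq z_k$, play $y_t=z_k$. Otherwise play any
> $$y_t\in\arg\min\big\{\|[y-z_k]^+\|:\ y\in\mathcal Y,\ y\succeq x_t,\ \|y-z_k\|\le r_k\big\}. \tag{3}$$
> 2. Observe $g_t$ and add $t$ to $\mathcal T_k$.
> 3. If $y_t=z_k$, compute $z_{k+1}$ by (2) and increase $k$ by one.

The previous level $y_{t-1}$ satisfies the constraints of the convex program (3), so the algorithm is well defined and feasible. It uses none of $G,T,\mu,\rho$.

On a downward closed set, $x_t\vee(y_{t-1}\wedge z_k)$ solves (3). This choice raises no level until the whole target is feasible. No product is then cut below its target to make room for another, unless it was already below, and this avoids the obstruction found in [2].

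**Assumption 6** (Non-degeneracy along $\mathcal S$). There are $\mu\in(0,1]$ and $\rho>0$ such that, for all $t$ and all $S\in\mathcal S$, almost surely,
$$\mathbb P\big[\min_{i\in S}d_{t,i}\ge\rho\ \big|\ d_1,\dots,d_{t-1}\big]\ge\mu .$$

The hypothesis of [1] implies the case $\mathcal S_{\rm all}$. The case $\mathcal S_{\rm one}$ is the productwise hypothesis, and it allows any dependence between products. Our first result does not use Assumption 6.

**Theorem 7.** *For all $T$ and all demands, losses and states obeying (1), even if chosen adaptively, SteerCOSD satisfies*
$$R_T\le21\,GD\,\Psi_T^{\rm all}.$$
*If $\mathcal Y$ is downward closed, it satisfies*
$$R_T\le21\,GD\,\Psi_T^{\rm one}.$$

For instance, the sell-out condition of Remark 5 gives $R_T\le42GD\sqrt{LT}$ on every downward closed set, with no logarithm and no factor in $n$.

For the stochastic bounds, let
$$\kappa=\log\frac1{1-\mu}\in[\mu,\infty],\qquad H=1+\frac{\log(2|\mathcal S|)}{\kappa}.$$

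**Theorem 8.** *Let Assumption 6 hold with $\mathcal S_{\rm all}$, or let it hold with $\mathcal S_{\rm one}$ and let $\mathcal Y$ be downward closed. Then SteerCOSD satisfies, for all $T$,*
$$\mathbb E[R_T]\le21\,GD\Big(11\sqrt{HT}+\frac{4D}{\mu\rho}\Big).$$
*For every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$R_T\le21\,GD\Big(11\sqrt{HT}+\frac{4D}{\mu\rho}+\frac{91}{\kappa}\log\frac1\delta\Big).$$

Under the hypothesis of [1] we have $H\le2/\mu$. The rate is then $\sqrt{T/\mu}$ with no logarithm of $T$, and $\rho$ and $\delta$ affect only terms independent of $T$. For $n$ independent products, each sold with probability $\mu$, the bound of [2] is of order $\mu^{-n/2}\sqrt T$. On downward closed sets, Theorem 8 replaces it by $\sqrt{T\log(2n)/\mu}$.

## 5 Droughts are costly for every algorithm

All lower bounds in this paper use the lost sales dynamic and affine losses with gradients of norm at most $G$. They apply to randomized algorithms that observe past demands and losses in full.

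Fix a demand sequence $d=(d_1,\dots,d_T)$. Let $\mathcal R_T^*(\mathcal Y,d)$ be the smallest worst-case expected regret, over such losses, of an algorithm that is *given $d$ in advance*. Let $D_i=\max_{y,z\in\mathcal Y}(y_i-z_i)$ and $\chi=\min_iD_i/D$.

**Theorem 9.** *For every convex $\mathcal Y$, every $T$ and every demand sequence $d$,*
$$\mathcal R_T^*(\mathcal Y,d)\ge\frac{\chi^2}{200\sqrt n}\,GD\,\Psi_T^{\rm one}.$$

For one product and $\mathcal Y=[0,D]$, Theorems 7 and 9 give
$$\tfrac1{200}\,GD\,\Psi_T\le\mathcal R_T^*(\mathcal Y,d)\le21\,GD\,\Psi_T\qquad\text{for every }d.$$
On any downward closed set with nonempty interior, the two bounds differ by a factor independent of $T$ and $d$. Sublinear regret is therefore possible exactly when $\Psi_T^{\rm one}=o(T)$, and SteerCOSD attains the best order of growth without knowing the demand.

The next result shows that no term of Theorem 8 can be removed.

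**Theorem 10.** *There is an absolute constant $c>0$ with the following property. Fix $n,T\ge1$, $\mu\in(0,1]$ and $\rho,D,G>0$, and let $H=1+\log(2n)/\kappa$. Let the $d_{t,i}$ be independent, equal to $\rho$ with probability $\mu$ and to $0$ otherwise. There are a downward closed polytope of diameter at most $D$ and a loss process such that every algorithm has*
$$\mathbb E[R_T]\ge c\,GD\min\Big\{T,\ \sqrt{HT}+\frac{D}{\mu\rho}\Big\}.$$
*For each $\delta\in(0,1/2)$, another loss process forces, with probability at least $\delta$,*
$$R_T\ge c\,GD\Big\lfloor\tfrac12\min\Big\{T,\frac1\kappa\log\frac1{2\delta}\Big\}\Big\rfloor .$$
*In both cases, $\ell_t$ depends only on earlier demands and independent coin tosses.*

For $\mu\le1/2$, $H$ is of order $\log(2n)/\mu$, which gives the first claim in part 3 of Theorem 1. For the hypothesis of [1], take the one-product instance, copy its demand to the other products, and fix their levels at zero.

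## 6 A cone condition decides learnability on general sets

The productwise hypothesis cannot suffice on every convex set. On the diagonal $\{(a,a):0\le a\le1\}$, the level never decreases unless both products sell in the same period. The following condition captures this obstruction.

**Definition 11** (Steerable sets). Let $\mathcal L$ be the linear span of $\mathcal Y-\mathcal Y$, and let
$$\mathcal C_S=\{v\in\mathcal L:\ v_i\ge0\text{ for all }i\notin S\}.$$
The set $\mathcal Y$ is *$\mathcal S$-steerable* if $\sum_{S\in\mathcal S}\mathcal C_S=\mathcal L$.

Every convex set is $\mathcal S_{\rm all}$-steerable. Every convex set with nonempty interior is $\mathcal S_{\rm one}$-steerable, and so is the simplex $\{y\succeq0:\sum_iy_i=1\}$. The diagonal is not.

**Theorem 12.**

*(i) If $\mathcal Y$ is $\mathcal S$-steerable, there is a feasible algorithm, depending only on $(\mathcal Y,D,\mathcal S,T)$, such that on every realization*
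$$R_T\le C\,G\,\Psi_T^{\mathcal S}\sqrt{\log(2T)}.$$
*Under Assumption 6, the same algorithm has $\mathbb E[R_T]\le C'G\sqrt T$. The constant $C$ depends only on $(\mathcal Y,D,\mathcal S)$, and $C'$ also depends on $(\mu,\rho)$.*

*(ii) Suppose that $\mathcal Y$ is not $\mathcal S$-steerable and that each $d_t$ vanishes outside some member of $\mathcal S$. Then there is a loss process, independent of the demands, for which every algorithm has $\mathbb E[R_T]\ge c\,G\lfloor T/2\rfloor$, where $c=c(\mathcal Y,\mathcal S)>0$.*

Case (ii) is compatible with Assumption 6: let $d_t$ be the indicator vector of a uniformly random member of $\mathcal S$. The theorem also classifies all i.i.d. problems.

**Corollary 13.** *Let the demands be i.i.d. and not almost surely zero. Let $\mathcal S$ consist of the nonempty sets that are the support of $d_1$ with positive probability. Under lost sales, the minimax expected regret is $\Theta(\sqrt T)$ if $\mathcal Y$ is $\mathcal S$-steerable, and $\Theta(T)$ otherwise.*

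One might hope to extend the bound $O(\Psi_T^{\rm one})$ of Theorem 7 to all convex sets with nonempty interior. This is impossible, because the logarithm in Theorem 12 is sharp.

**Proposition 14.** *There are a polytope in $\mathbb R_+^4$ with nonempty interior and constants $c,C>0$ with the following property. For all large $T$, some distribution of demands and losses has $\Psi_T^{\rm one}\le C\sqrt{T\log T}$ on every realization, while every algorithm has $\mathbb E[R_T]\ge c\,G\sqrt T\log T$.*

## 7 Conclusion

On downward closed sets, the drought index determines the order of the regret for every demand sequence, and a single algorithm attains it. Under productwise non-degeneracy, this gives the minimax rate in all of $T,n,\mu,\rho,D,G$. On other convex sets, a cone condition separates $\sqrt T$ regret from linear regret.

Some questions remain. For $n\ge2$, Theorem 9 loses a factor that depends on the set. The algorithm of Theorem 12 needs the horizon, and we have not found the best dependence of its constants on the geometry. Our lower bounds use affine losses, so particular newsvendor problems may be easier. We did not optimize numerical constants or run experiments.

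## Appendix A. Analysis of SteerCOSD

By scaling, we take $G=1$ in all the appendices. Fix $T$ and cut the last cycle at $T$, so that $\mathcal T_1,\dots,\mathcal T_K$ partition $[T]$. Write $\tau_k=|\mathcal T_k|$, and note that $b_k\le\tau_k$.

Let $V_0=0$ and $\alpha_k=b_k/\sqrt{V_k}\in[0,1]$, with $\alpha_k=0$ when $V_k=0$. Since the projection is nonexpansive,
$$r_k\le D\alpha_{k-1}/2. \tag{4}$$

### A.1 Regret in terms of cycles

The next two lemmas hold for any method that uses the update (2).

**Lemma 15.** *If $\|y_t-z_k\|\le\beta r_k+\varepsilon D$ for all $k$ and all $t\in\mathcal T_k$, then*
$$R_T\le\frac{6+5\beta}4\,D\sqrt{V_K}+\varepsilon DT.$$

*Proof.* Let $\tilde g_k=\sum_{t\in\mathcal T_k}g_t$ and let $u\in\mathcal Y$. By convexity,
$$\sum_t\big(\ell_t(y_t)-\ell_t(u)\big)\le\sum_k\langle\tilde g_k,z_k-u\rangle+\beta\sum_kb_kr_k+\varepsilon DT.$$
From $\alpha_k^2\sqrt{V_k}\le2(\sqrt{V_k}-\sqrt{V_{k-1}})$ we get $\sum_k\alpha_k^2\sqrt{V_k}\le2\sqrt{V_K}$.

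Projected gradient descent with nonincreasing steps $\eta_k>0$ satisfies [8, Theorem 2.13]
$$\sum_k\langle\tilde g_k,z_k-u\rangle\le\frac{D^2}{2\eta_K}+\frac12\sum_k\eta_k\|\tilde g_k\|^2.$$
Cycles with $V_k=0$ contribute nothing and can be dropped. With $\eta_k=D/(2\sqrt{V_k})$ and $\|\tilde g_k\|\le b_k$, the right side is at most $\frac32D\sqrt{V_K}$.

Next, since $\alpha_{k-1}\le1$,
$$b_k\alpha_{k-1}=\alpha_k\alpha_{k-1}\sqrt{V_k}\le\tfrac12\Big(\alpha_k^2\sqrt{V_k}+\alpha_{k-1}^2\sqrt{V_{k-1}}+\sqrt{V_k}-\sqrt{V_{k-1}}\Big).$$
These terms sum to at most $\frac52\sqrt{V_K}$. By (4), $\sum_kb_kr_k\le\frac54D\sqrt{V_K}$. ∎

A long cycle produces a long step, which can in turn produce a long cycle. The following lemma controls this feedback, and is the reason no tuning is needed.

**Lemma 16.** *Let $A>0$ and $q_k\ge0$. If $b_k^2\le A\alpha_{k-1}^2+q_k$ for all $k\le K$, then $V_K\le6A+2\sum_kq_k$.*

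*Proof.* We may assume $V_K>2A$. Let $k_0$ be the first index with $V_{k_0}>2A$. Then $V_{k_0}\le3A+q_{k_0}$. For $k>k_0$ we have $A\alpha_{k-1}^2\le b_{k-1}^2/2$. Summing gives $V_K\le3A+\sum_kq_k+V_K/2$. ∎

### A.2 Long cycles require slow demand

Let $t_k$ be the first period of $\mathcal T_k$, and let $J_k=\{t_k-1,\dots,t_k+\tau_k-3\}$. Since $\tau_1=1$, the $J_k$ are disjoint subintervals of $[T]$, with $|J_k|=\tau_k-1$.

**Lemma 17.** *If $\tau_k\ge2$, then $d^{\rm all}(J_k)<r_k$. If in addition $\mathcal Y$ is downward closed, then $d^{\rm one}(J_k)<r_k$.*

*Proof.* Put $z=z_k$, $t^*=t_k+\tau_k-2$ and $e_t=[y_t-z]^+$. We have $\|e_{t_k-1}\|\le r_k$. For $t_k\le t\le t^*$ we have $x_t\not\preceq z$, so $y_t$ solves (3) and $e_t\ne0$. Fix such a $t$.

Let $a=\|e_{t-1}\|$ and $m=\min_id_{t-1,i}$. If $a\le m$, then $y_{t-1}-d_{t-1}\preceq z$, and (1) would give $x_t\preceq z$. Hence $a>m$. Consider
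$$y'=y_{t-1}+\frac ma(z-y_{t-1}).$$
This point lies in $\mathcal Y$ and within distance $r_k$ of $z$. Moreover $y_{t-1}-y'\preceq(m/a)e_{t-1}\preceq d_{t-1}$ and $y'\succeq0$, so $y'\succeq x_t$. Comparing $y_t$ with $y'$ in (3) gives $\|e_t\|\le a-m$. Summing over $t$ yields
$$0<\|e_{t^*}\|\le r_k-d^{\rm all}(J_k).$$

Now let $\mathcal Y$ be downward closed, and take $y'=x_t\vee(y_{t-1}\wedge z)$. Since $x_t\preceq y_{t-1}$, we have $y_{t-1}\wedge z\preceq y'\preceq y_{t-1}$. So $y'\in\mathcal Y$ and $\|y'-z\|\le\|y_{t-1}-z\|\le r_k$. Also $y'\succeq x_t$ and $[y'-z]^+=[x_t-z]^+$.

Every $y\succeq x_t$ has $[y-z]^+\succeq[x_t-z]^+$. Hence $y'$ solves (3), and every solution has excess exactly $[x_t-z]^+$. By (1) and $z\succeq0$,
$$e_t=[x_t-z]^+\preceq[e_{t-1}-d_{t-1}]^+.$$
By induction, $0\ne e_{t^*}\preceq\big[e_{t_k-1}-\sum_{t\in J_k}d_t\big]^+$. Some product therefore has total demand below $r_k$ on $J_k$. ∎

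**Lemma 18.** *Let $\tau\ge2$, and let $J\subset[T]$ be an interval of $\tau-1$ periods with $d^{\mathcal S}(J)<\lambda$. For every $s>0$, either $\tau<4s\lambda/D$, or $J$ contains an $s$-slow interval $I$ with $\tau<4|I|$.*

*Proof.* Choose $r$ with $2^{r+1}\le\tau<2^{r+2}$. Since $|J|\ge2^{r+1}-1$, the interval $J$ contains a dyadic interval $I$ of length $2^r>\tau/4$. If $I$ is not $s$-slow, then $\lambda>d^{\mathcal S}(I)\ge D|I|/s>D\tau/(4s)$. ∎

### A.3 Proof of Theorem 7

Let $s$ be the relevant index, so that $T\le s^2$ and $Q(s)\le s^2$. By Lemmas 17 and 18 and by (4), each cycle satisfies one of the following:

- $\tau_k=1$;
- $\tau_k<2s\alpha_{k-1}$;
- $\tau_k<4|I_k|$ for some $s$-slow interval $I_k\subset J_k$.

The intervals $I_k$ are disjoint. Hence $b_k^2\le4s^2\alpha_{k-1}^2+q_k$, with $\sum_kq_k\le T+16Q(s)\le17s^2$. Lemma 16 gives $V_K\le58s^2$. Lemma 15, with $\beta=1$ and $\varepsilon=0$, gives
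$$R_T\le\tfrac{11}4\sqrt{58}\,Ds\le21Ds.\qquad∎$$

### A.4 Proof of Theorem 8

Call a dyadic interval $I\subset[T]$ *dry* if $d^{\mathcal S}(I)<\mu\rho|I|/4$. Let $\bar Q=\sum_{I\text{ dry}}|I|^2$. For $s\ge4D/(\mu\rho)$, every $s$-slow interval is dry. Hence
$$\Psi_T^{\mathcal S}\le\sqrt{T+\bar Q}+\frac{4D}{\mu\rho}. \tag{5}$$
If $\mu=1$, then $\bar Q=0$ almost surely and we are done. Assume $\mu<1$, and put $\theta=\kappa/4$ and $\nu=|\mathcal S|$.

**Lemma 19.** *Under Assumption 6, given the demands preceding $I$, the probability that $I$ is dry is at most $\nu e^{-\theta|I|}$.*

*Proof.* Let $N_S$ count the periods $t\in I$ with $\min_{i\in S}d_{t,i}\ge\rho$. If $I$ is dry, then $N_S<\mu|I|/4$ for some $S\in\mathcal S$.

Put $a=\kappa/\mu$ and $w=e^{-\kappa/2}$, so that $\mu=1-w^2$. Comparing power series gives $\kappa\ge2\mu/(2-\mu)$, that is, $a\ge1+\kappa/2$. Thus $(1+w)e^{-a}\le w$, and
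$$1-\mu+\mu e^{-a}\le w^2+(1-w)w=w.$$
Conditioning period by period, the conditional expectation of $e^{-aN_S}$ is at most $e^{-\kappa|I|/2}$. Markov's inequality bounds the conditional probability of $N_S<\mu|I|/4$ by $e^{-\kappa|I|/4}$. A union bound over $S$ concludes. ∎

Let $m$ range over the powers of two. Let $N_m\le T/m$ be the number of dry intervals of length $m$, and put $h=(8+2\log\nu)/\theta$. The scales $m<h$ contribute at most $2hT$ to $\bar Q$.

For $m\ge h$, set $a_m=\theta m/4$. Lemma 19 bounds the conditional probability of being dry by $e^{-2a_m}$. The numbers $a_m$ are at least $2$ and double from one scale to the next. So
$$\sum_{m\ge h}e^{-a_m}<0.16,\qquad\sum_{m\ge h}e^{-a_m/2}<1.$$

*Expectation.* Using $ae^{-2a}\le e^{-a}$,
$$\mathbb E[\bar Q]\le2hT+\frac{4T}\theta\sum_{m\ge h}a_me^{-2a_m}\le\frac{(17+4\log\nu)T}\theta.$$

*High probability.* Let $L=\log(1/\delta)$. Conditioning interval by interval gives $\mathbb E[e^{a_mN_m}]\le\exp(Te^{-a_m}/m)$. By Markov's inequality and a union bound, with probability at least $1-\delta$,
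$$a_mN_m\le\frac{Te^{-a_m}}m+L+\frac{a_m}2\qquad\text{for all }m\ge h.$$
If $N_m\ge1$, the last term is at most $a_mN_m/2$. If moreover $a_m\ge4L$, then $L\le a_mN_m/4$. In every case, therefore,
$$\frac{a_mN_m}4\le\frac{Te^{-a_m}}m+L\,\mathbf 1\{m<16L/\theta\}.$$
Multiplying by $4m^2/a_m=16m/\theta$ and summing over the scales, we obtain
$$\bar Q\le\frac{(19+4\log\nu)T}\theta+\frac{512L^2}{\theta^2}.$$

Finally, $T+(19+4\log\nu)T/\theta\le121HT$ and $\sqrt{512}/\theta\le91/\kappa$. Both claims follow from (5), Theorem 7 and Jensen's inequality. ∎

## Appendix B. Proofs of the lower bounds

### B.1 Traps

We use Khintchine's inequality [10]: for independent uniform signs $\epsilon_j$,
$$\mathbb E\Big|\sum_j\epsilon_ja_j\Big|\ge\Big(\frac12\sum_ja_j^2\Big)^{1/2}.$$

Let $f$ be affine, with $\|\nabla f\|\le1$ and $f(\mathcal Y)=[0,W]$. With losses $\epsilon_tf$, the manager's expected loss is zero. This gives the classical bound
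$$\mathbb E[R_T]\ge\frac W2\,\mathbb E\Big|\sum_t\epsilon_t\Big|\ge\frac{W\sqrt T}3. \tag{6}$$

A *trap* on an interval $I$ of even length uses the loss $-f/2$ on the first half of $I$ and the loss $\xi_If$ on the second half. Here $\xi_I$ is uniform on $\{0,1\}$ and independent of everything else. Outside the traps, the losses are zero.

**Lemma 20.** *Suppose every feasible trajectory satisfies $f(y_{t+1})\ge f(y_t)-\Delta_t$, where $\Delta_t\ge0$ is a function of $d_t$. Write $\Delta(I)=\sum_{t\in I}\Delta_t$. Traps on a fixed family of disjoint intervals force*
$$\mathbb E[R_T]\ge\frac W{12}\Big(\sum_I|I|^2\Big)^{1/2}-\frac14\sum_I|I|\,\mathbb E[\Delta(I)].$$
*A single trap of length $2M$ forces $\mathbb P[R_T\ge WM/4]\ge\frac12\mathbb P[\Delta(I)=0]$. Both statements hold even if the manager knows the demands in advance.*

*Proof.* Consider a trap of length $2M$. Let $t^*$ be the last period of its first half, and let $\hat f=f(y_{t^*})$. Split $\Delta(I)=\Delta'+\Delta''$ according to whether $t<t^*$ or $t\ge t^*$.

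On the first half, $f(y_t)\le\hat f+\Delta'$. On the second half, $f(y_t)\ge\hat f-\Delta''$. So the manager pays at least
$$M\big[(\xi_I-\tfrac12)\hat f-\tfrac12\Delta'-\xi_I\Delta''\big].$$
Since $\xi_I$ is independent of $\hat f$ and of the demands, the expectation is at least $-|I|\,\mathbb E[\Delta(I)]/4$.

A constant level $y$ pays $f(y)\sum_I\epsilon_I|I|/4$ in total, where $\epsilon_I=2\xi_I-1$. The best constant level thus has expected loss $-\frac W8\mathbb E|\sum_I\epsilon_I|I||$. Khintchine's inequality and $8\sqrt2<12$ give the first claim.

For a single trap with $\Delta(I)=0$, the regret is at least $M\hat f/2$ if $\xi_I=1$, and at least $M(W-\hat f)/2$ if $\xi_I=0$. One of these two numbers is at least $WM/4$. ∎

### B.2 Proof of Theorem 9

We may assume $\chi>0$. Let $\Psi_i$ be the index of the scalar sequence $(d_{t,i})_t$, computed with $D_i$ in place of $D$. We first show that
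$$\mathcal R_T^*(\mathcal Y,d)\ge D_i\Psi_i/200. \tag{7}$$
Take $f(y)=y_i-\min_{z\in\mathcal Y}z_i$, so that $W=D_i$ and $\Delta_t=d_{t,i}$. A lower bound for random losses implies the same bound for the worst loss sequence.

If $\Psi_i\le13\sqrt T$, then (6) gives (7). Otherwise, put $s=0.96\,\Psi_i>12\sqrt T$. Since $s<\Psi_i$, the scalar sequence has $Q(s)>s^2$.

The maximal $s$-slow intervals are disjoint. The dyadic subintervals of an interval $I$ have total squared length at most $2|I|^2$. So the maximal $s$-slow intervals have total squared length above $s^2/2$, and the singletons among them account for at most $T$.

We now select disjoint $s$-slow intervals of even length such that $\sigma=(\sum_I|I|^2)^{1/2}$ lies in $[s/12,s/6]$.

- Suppose some $s$-slow interval has length at least $s/12>1$. At least one half of an $s$-slow interval is $s$-slow. Halving repeatedly, we reach a single $s$-slow interval whose length is a power of two in $[s/12,s/6)$.
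- Otherwise, add maximal non-singleton intervals until $\sigma\ge s/12$. This is possible because $s^2/2-T>s^2/144$. At that point $\sigma^2<2s^2/144$.

Each selected interval has $\Delta(I)<D_i|I|/s$. Lemma 20 gives
$$\mathbb E[R_T]\ge D_i\Big(\frac\sigma{12}-\frac{\sigma^2}{4s}\Big)\ge\frac{D_is}{192}=\frac{D_i\Psi_i}{200},$$
which proves (7).

Now put $s=\sqrt n\max_i\Psi_i/\chi\ge\sqrt T$. If $I$ is $s$-slow for $\mathcal S_{\rm one}$, then some product $i$ satisfies
$$\sum_{t\in I}d_{t,i}<\frac{D|I|}s\le\frac{D_i|I|}{\Psi_i}.$$
Hence $Q(s)\le\sum_i\Psi_i^2\le s^2$, and so $\Psi_T^{\rm one}\le s$. Combining this with (7) and $D_i\ge\chi D$ finishes the proof. ∎

### B.3 Proof of Theorem 10

Let $W=D/\sqrt2$ and $m=\max\{n-1,1\}$. For $n\ge2$, take
$$\mathcal Y=\{y\succeq0:\ \sqrt m\,y_i+y_n\le W\text{ for all }i\le m\},\qquad\psi(y)=W-y_n.$$
For $n=1$, take $\mathcal Y=[0,W]$ and $\psi(y)=y$. In both cases, $\mathcal Y$ is downward closed and has diameter at most $D$.

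**The terms in $\rho$ and $\delta$.** Use $f(y)=y_n$ and $\Delta_t=d_{t,n}$. By Lemma 20, one trap of length $2M$ gives $\mathbb E[R_T]\ge M(W/6-M\mu\rho)$. With $M=\lfloor\min\{T/2,W/(12\mu\rho)\}\rfloor$, we get
$$\mathbb E[R_T]\ge\frac W{12}\Big\lfloor\min\Big\{\frac T2,\frac W{12\mu\rho}\Big\}\Big\rfloor. \tag{8}$$
Since $\mathbb P[\Delta(I)=0]=(1-\mu)^{2M}$, the second part of Lemma 20 gives the claim about $\delta$.

**The term in $n$.** Now let $M=\lfloor\min\{T/2,\log(2m)/\kappa\}\rfloor$, and suppose $M\ge1$. Put $\varphi(y)=m^{-1/2}\sum_{i\le m}y_i$. Both $\varphi$ and $\psi$ have gradients of norm one, and $\psi(y)\ge\sqrt m\max_{i\le m}y_i$ on $\mathcal Y$. The set $\mathcal Y$ contains a point $y^0$ where $\varphi=\psi=0$ and a point $y^1$ where $\varphi=\psi=W$.

Let $\pi_j=1-(1-(1-\mu)^j)^m$ be the probability that one of the first $m$ products has no demand in $j$ given periods. For $j\le M$ we have $(1-\mu)^j\ge1/(2m)$, so $\pi_j\ge1-e^{-1/2}>1/3$. Set
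$$\pi=\sum_{j=1}^M\pi_j\in[M/3,M],\qquad p=\frac1{2M}.$$

Form $N=\lfloor T/(2M)\rfloor\ge T/(4M)$ consecutive blocks of $2M$ periods. Each block starts with *bait* periods, whose loss is $-p\pi\varphi$. After each bait period, a coin shows heads with probability $p$. The bait stops at the first head, or after $M$ periods.

If heads occurs after period $t$, define for $1\le j\le M$
$$A_j=\{i\le m:\ d_{t,i}=\dots=d_{t+j-1,i}=0\},$$
and let $\ell_{t+j}=\psi$ whenever $A_j\ne\emptyset$. All other losses are zero.

*The manager's expected loss is nonnegative.* Condition on the history up to the choice of $y_t$ in a bait period. For $i\in A_j$, feasibility gives $y_{t+j,i}\ge y_{t,i}$. So when $A_j\neq\emptyset$,
$$\psi(y_{t+j})\ge\frac{\sqrt m}{|A_j|}\sum_{i\in A_j}y_{t,i}.$$
The law of $A_j$ is invariant under permutations of $[m]$. Hence, given heads, the expected loss in period $t+j$ is at least $\pi_j\varphi(y_t)$. The bait period and the losses it may trigger therefore cost at least $-p\pi\varphi(y_t)+p\pi\varphi(y_t)=0$ in expectation.

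*The best constant level gains.* The level $y^0$ pays zero. The level $y^1$ pays $WZ$, where $Z$ is a sum of $N$ i.i.d. block totals, each distributed as a variable $X$ with $|X|\le M$. The computation above, now with equality, gives $\mathbb E[X]=0$.

With probability $(1-p)^M\ge1/2$, a block has no head, and then $X=-\pi/2$. Thus $v=\mathbb E[X^2]\ge M^2/72$, and
$$\mathbb E[Z^4]\le NM^2v+3N^2v^2\le75N^2v^2.$$
By Hölder's inequality, $\mathbb E|Z|\ge\mathbb E[Z^2]^{3/2}/\mathbb E[Z^4]^{1/2}\ge\sqrt{Nv/75}$. Therefore, for an absolute constant $c'>0$,
$$\mathbb E[R_T]\ge W\,\mathbb E\big[[-Z]^+\big]=\tfrac W2\,\mathbb E|Z|\ge c'\,W\sqrt{MT}. \tag{9}$$

Choose the loss process giving the largest of the bounds (6), (8) and (9). The bound (6) absorbs the integer parts and covers the case $M=0$. Since $\log(2n)\le2\log(2m)$, the theorem follows. ∎

## Appendix C. Proofs for general feasible sets

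### C.1 Proof of Theorem 12

**Part (i).** We keep the update (2) and change the way targets are reached. Below, $C$ denotes constants that depend only on $(\mathcal Y,D,\mathcal S)$.

*Hops and legs.* Decompose each vector of an orthonormal basis of $\mathcal L$, and its opposite, along the cones $\mathcal C_S$. Nonnegative combinations of these decompositions give a constant $\Lambda\ge1$ such that every $v\in\mathcal L$ can be written as
$$v=\sum_{S\in\mathcal S}v_S,\qquad v_S\in\mathcal C_S,\qquad\sum_S\|v_S\|\le\Lambda\|v\|.$$

Choose $y^\circ\in\mathcal Y$ and $\zeta\in(0,D]$ such that $y^\circ+v\in\mathcal Y$ for all $v\in\mathcal L$ with $\|v\|\le\zeta$. Put
$$\omega=\frac\zeta{\Lambda D}\le1,\qquad\phi_\varepsilon(z)=(1-\varepsilon)z+\varepsilon y^\circ.$$
For $z\in\mathcal Y$ and $\varepsilon\in(0,1]$, convexity gives $\phi_\varepsilon(z)+v\in\mathcal Y$ whenever $v\in\mathcal L$ and $\|v\|\le\varepsilon\zeta$.

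A *hop* is a displacement from $\phi_\varepsilon(z)$ by some $v\in\mathcal L$ with $\|v\|\le\omega\varepsilon D$. We carry it out as $|\mathcal S|$ successive straight *legs* $v_S$. Their total length is at most $\varepsilon\zeta$, so they stay in $\mathcal Y$.

On a leg, the manager plays in each period the furthest point of the leg that dominates $x_t$. The leg ends in the period in which its endpoint is played. This is feasible, because $y_{t-1}$ is always available.

Since $v_S$ is nonnegative outside $S$, in period $t$ the manager either ends the leg or advances by at least $\min_{i\in S}d_{t-1,i}$. Consider a leg of length $\lambda$ that starts in period $t$ and lasts $\tau\ge2$ periods, possibly cut at $T$. Then $J=\{t-1,\dots,t+\tau-3\}$ satisfies $d^{\mathcal S}(J)<\lambda$. These intervals are disjoint for different legs, and Lemma 18 applies to each.

*The route.* Let $\varepsilon_j=(1+\omega)^j/\sqrt T$. The first cycle consists of playing $\phi_{\varepsilon_0}(z_1)$ once. For $k\ge2$, let $p$ be the least $j\ge0$ with $\varepsilon_j\ge r_k/D$. Either $p=0$ or $\varepsilon_p\le2r_k/D$, so $\varepsilon_p\le1$ by (4). Cycle $k$ has three stages:

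1. Hop through $\phi_{\varepsilon_0}(z_{k-1}),\dots,\phi_{\varepsilon_p}(z_{k-1})$.
2. Go straight to $\phi_{\varepsilon_p}(z_k)$ in $\lceil1/\omega\rceil$ equal hops.
3. Hop through $\phi_{\varepsilon_p}(z_k),\dots,\phi_{\varepsilon_0}(z_k)$.

These are valid hops, because $\|\phi_{\varepsilon_{j+1}}(z)-\phi_{\varepsilon_j}(z)\|\le\omega\varepsilon_jD$ and $\omega r_k\le\omega\varepsilon_pD$. Their total length is at most $2(\varepsilon_p-\varepsilon_0)D+r_k\le5r_k$. So the legs have total length at most $5\Lambda r_k$, and Lemma 15 applies with $\beta=5\Lambda$ and $\varepsilon=1/\sqrt T$. The number of legs in the cycle is
$$P_k\le C\log\big(2+r_k\sqrt T/D\big).$$

*Duration of a cycle.* Fix $s\ge\sqrt T$ and put $w=s\alpha_{k-1}$. By (4), $r_k\le Dw/(2s)$, and hence $P_k\le C\log(2+w)$. We sort the legs by their duration $\tau$ and their length $\lambda$.

- Legs with $\tau<4s\lambda/D$ last at most $10\Lambda w$ periods in total.
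- Legs with $\tau\le w/P_k$ last at most $w$ periods in total.
- Any other leg has $w<C\tau\log(2+w)\le C\tau\sqrt{2+w}$. This gives $2+w\le C\tau^2$, so $P_k\le C\log(2\tau)$. By Lemma 18, either $\tau=1$, or the leg's interval $J$ contains an $s$-slow $I$ with $\tau<4|I|$.

By the Cauchy–Schwarz inequality, the squared total duration of the third group is at most $P_k\sum\tau^2\le C\sum\tau^2\log(2\tau)$, with sums over that group. Thus $b_k^2\le Cs^2\alpha_{k-1}^2+q_k$, where
$$\sum_kq_k\le C\big(T+\widetilde Q(s)\big),\qquad\widetilde Q(s)=\sum_{I\ s\text{-slow}}|I|^2\log(2|I|).$$
Lemmas 15 and 16 now give
$$R_T\le C\Big(s+\sqrt{\widetilde Q(s)}\Big)\qquad\text{for every }s\ge\sqrt T.$$

Taking $s=\Psi_T^{\mathcal S}$ proves the pathwise bound. Under Assumption 6, take $s=\max\{\sqrt T,4D/(\mu\rho)\}$, so that every $s$-slow interval is dry. If $\mu=1$, there are no dry intervals. Otherwise, Lemma 19 gives
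$$\mathbb E[\widetilde Q(s)]\le T|\mathcal S|\sum_{m=1,2,4,\dots}m\log(2m)\,e^{-\kappa m/4}.$$
The series converges, so Jensen's inequality yields $\mathbb E[R_T]\le C'\sqrt T$.

**Part (ii).** The convex cone $\sum_S\mathcal C_S$ is a proper subset of $\mathcal L$. So some unit vector $a\in\mathcal L$ satisfies $\langle a,v\rangle\ge0$ on this cone.

Suppose $d_t$ vanishes outside $S$. Under lost sales, $y_{t+1}-y_t\succeq-d_t$, so $y_{t+1}-y_t\in\mathcal C_S$. Hence $f(y)=\langle a,y\rangle-\min_{z\in\mathcal Y}\langle a,z\rangle$ never decreases along a feasible trajectory. Its range is $[0,W]$ with $W>0$, because $a\in\mathcal L$.

Lemma 20, with $\Delta_t=0$ and one trap of length $2\lfloor T/2\rfloor$, gives $\mathbb E[R_T]\ge W\lfloor T/2\rfloor/6$. ∎

### C.2 Proof of Corollary 13

For each $S\in\mathcal S$ we have $\mathbb P[\min_{i\in S}d_{1,i}>0]>0$. Since $\mathcal S$ is finite, Assumption 6 holds for some $\mu$ and $\rho$. Also, each $d_t$ almost surely vanishes outside some member of $\mathcal S$. The claim follows from Theorem 12, the bound (6), and $R_T\le GDT$. ∎

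### C.3 Proof of Proposition 14

Let $\mathcal Y$ consist of the points
$$y=(3+a-h+u,\ \ 3+a-h-u,\ \ 3-a-h+u',\ \ 3-a-h-u'),$$
where $|a|\le1$, $0\le h\le1$ and $|u|,|u'|\le h/2$. This polytope lies in $\mathbb R^4_+$ and has nonempty interior. The coordinates $a$ and $h$ are affine functions of $y$, with gradients of norm $1/2$.

Suppose the level passes from $y$ to $\bar y$ during a phase in which only one product has demand. At least one of the first two coordinates, and at least one of the last two, have not decreased. So $\pm\bar a-\bar h/2\ge\pm a-3h/2$ for both signs, that is,
$$|\bar a-a|+\bar h/2\le3h/2.$$
In one phase, $h$ at most triples and $a$ moves by at most $3h/2$. During $m$ consecutive phases, $a$ therefore stays within $3^mh$ of its starting value, where $h$ is the starting value of the second parameter.

Let $L=\lceil\sqrt T\rceil$, $m=\lfloor\frac14\log_3T\rfloor$ and $T'=\lfloor T/2\rfloor$. For large $T$, we have $m\ge1$ and $mL3^m\le T'$. Let $t_0=\infty$ with probability $1/2$, and otherwise let $t_0$ be uniform on $[T']$. Let $\xi$ be an independent uniform sign.

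*Demands.* The periods $t_0,\dots,t_0+mL-1$ form a burst of $m$ phases, each of length $L$. In each phase, one product has demand $DT$ per period and the others have none. The four products take turns cyclically. Outside the burst, every product has demand $DT$.

An interval in which every product has some demand is not $s$-slow for any $s\ge1$. So slow intervals lie in the burst and are shorter than $4L$. This gives $Q(s)\le8mL^2$, and hence $\Psi_T^{\rm one}\le L\sqrt{8m}$.

*Losses.* The loss is $h(y)$ for $t\le t_0$, then $\xi a(y)$ for the next $mL$ periods, and zero afterwards. The constant level with $h=0$ and $a=-\xi$ has expected total loss $-mL/2$.

Let $h_t\ge0$ be the value of $h$ that the manager chooses in period $t$ if no burst has started earlier. It depends only on the manager's own randomness. If $t_0<\infty$, then during the $mL$ periods after $t_0$,
$$\xi a(y_t)\ge\xi a(y_{t_0})-3^mh_{t_0},$$
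and $\xi a(y_{t_0})$ has mean zero. Since $\mathbb P[t_0\ge t]\ge1/2$, the manager's expected loss is at least
$$\sum_{t\le T'}\mathbb E[h_t]\Big(\frac12-\frac{mL3^m}{2T'}\Big)\ge0.$$
Hence $\mathbb E[R_T]\ge mL/2$, which is of order $\sqrt T\log T$. ∎
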